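\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Equidistribution of cyclotomic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for almost all squarefree $n$ the coefficients of the $n$th cyclotomic polynomial, and also the blocks of consecutive coefficients of any fixed length, are equidistributed modulo any fixed integer. This determines the normal order of the number of nonzero coefficients: it is $\varphi(n)$. We also prove the equidistribution of the coefficients for almost all products of $k$ distinct primes, for every $k\ge3$.
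\end{abstract}

\maketitle

\section{Introduction}

Let
$$\Phi_n(z)=\prod_{d\mid n}(1-z^{d})^{\mu(n/d)}=\sum_{j\in\Z}a_n(j)z^j$$
be the $n$th cyclotomic polynomial, normalized so that $\Phi_1=1-z$. Its degree is $\varphi(n)$. We denote by $\theta_n$ the number of its nonzero coefficients. This number depends only on the product $\rad(n)$ of the primes dividing $n$, so it is enough to study squarefree $n$.

For a product of two primes, Carlitz \cite{Carlitz} found an exact formula for $\theta_n$. It was used in \cite{Bzdega-Sparse,Fouvry,SW} to count sparse binary cyclotomic polynomials. For a product of three odd primes, Bzd\c{e}ga \cite{Bzdega-Jumps} proved that $\theta_n>n^{1/3}$. He did so by counting the jumps between neighboring coefficients, each of which produces an odd coefficient. These jumps were studied further in \cite{CCLMS}.

A typical integer has many prime factors, and then much less is known. Maier \cite{Maier1,Maier2} showed that for almost all $n$ the largest $|a_n(j)|$ lies between $n^{1/\psi(n)}$ and $n^{\psi(n)}$, whenever $\psi(n)\to\infty$. This says nothing about the bulk of the coefficients. The distribution of $a_n(j)$ for fixed $j$ and varying $n$ is described in \cite{GMH}. We know of no published lower bound for $\theta_n$, valid for typical $n$, which is essentially better than the largest prime factor of $n$. We refer to \cite{Sanna} for a survey.

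Our main result shows that, modulo any fixed integer, the coefficients of a typical cyclotomic polynomial have the local statistics of a random sequence.

\begin{theorem}\label{thm-main}
Fix integers $Q\ge2$, $u\ge1$ and a number $\varepsilon>0$. For all but $o(x)$ squarefree $n\le x$ we have
$$\left|\frac{\#\{0\le j<\varphi(n):\ a_n(j-i)\equiv c_i \ (\mathrm{mod}\ Q)\text{ for }0\le i<u\}}{\varphi(n)}-\frac1{Q^u}\right|<\varepsilon$$
for all integers $c_0,\ldots,c_{u-1}$.
\end{theorem}

Thus for almost all squarefree $n$ asymptotically one half of the coefficients are odd, and almost every coefficient differs from the preceding one. Since $Q$ may be arbitrarily large, the trivial upper bound for $\theta_n$ turns out to be its normal order.

\begin{corollary}\label{cor-theta}
We have $\theta_n\sim\varphi(\rad(n))$ as $n\to\infty$ through a set of natural density $1$.
\end{corollary}

Integers with a given number of prime factors have density zero, but our method applies to them too.

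\begin{theorem}\label{thm-order}
Fix $k\ge3$. The conclusion of Theorem \ref{thm-main} with $u=1$ holds for all but a proportion $o(1)$ of the products $n\le x$ of $k$ distinct primes. In particular, $\theta_n\sim\varphi(n)$ for almost all such $n$.
\end{theorem}

So for almost all ternary $n$ the bound $n^{1/3}$ can be replaced by $(1-o(1))\varphi(n)$. The restrictions in Theorem \ref{thm-order} cannot be removed. For $k=2$ all coefficients lie in $\{-1,0,1\}$. For $k=3$ the statement with $u=2$ is false, because neighboring coefficients differ by at most one \cite{GM}. Exceptional $n$ exist as well: for $k=3$ and $k=4$ there are infinitely many $\Phi_n$ with all coefficients in $\{-1,0,1\}$, see \cite{Bachman,Kaplan}. Our proofs give no useful rate of convergence, and no new bound valid for every $n$.

The proof has three parts. First, van der Corput's inequality allows us to multiply $\Phi_n$ by boundedly many binomials. In this way we pass to a sequence whose mixed difference in two directions is sparse and explicit. Second, we show that the nonzero values of this difference are well separated on many scales, and that this forces equidistribution. The idea is modelled on the use of well separated discontinuities in the ergodic theory of step cocycles, see for example \cite[Section 3.4]{CP}. The separation comes from the $q$-analogue of van der Corput's method \cite{GR,HB}. Third, we show that the exponents of the nonzero terms meet every residue class modulo the product of the small prime factors of $n$.

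Section 2 collects the auxiliary facts. In Section 3 we give a criterion on equidistribution. Section 4 deals with the residue classes of the exponents. In Section 5 we verify the criterion for typical $n$ and prove the results stated above.

\section{Preliminaries}

We write $\e(t)=\exp(2\pi it)$ and $[L](z)=1+z+\ldots+z^{L-1}$. The distance from $t$ to the nearest integer is $\|t\|$. A bar denotes the modular inverse; inside a fraction it is taken modulo the denominator. As usual, $\omega(n)$ and $\tau(n)$ are the numbers of prime divisors and of all divisors of $n$. The standard results on sieves and exponential sums which we use can be found in \cite{IK}.

Throughout the paper we fix $Q\ge2$ and a prime $\rho\mid Q$. For $f\in\Z[z]$, the \emph{exponents} of $f$ are those of its nonzero terms, while $\supp f$ is the set of exponents whose coefficients are \emph{not divisible by $\rho$}.

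Let $\Psi_m=(1-z^m)/\Phi_m$. This is a polynomial of degree $m-\varphi(m)$ with constant term $1$. If $mN$ is squarefree, then $\Phi_{mN}(z)=\prod_{d\mid N}\Phi_m(z^d)^{\mu(N/d)}$, that is,
\begin{equation}\label{eq-product}
\Phi_{mN}(z)\prod_{\substack{d\mid N\\ \mu(N/d)=-1}}(1-z^{md})=\prod_{\substack{d\mid N\\ \mu(N/d)=1}}\Phi_m(z^d)\prod_{\substack{d\mid N\\ \mu(N/d)=-1}}\Psi_m(z^d).
\end{equation}

The first lemma is a version modulo $\rho$ of familiar facts; compare \cite{Elder,Kaplan}.

\begin{lemma}\label{lem-basic}
Let $m$ be squarefree.
\begin{itemize}
\item[(i)] If $m>1$, then $\supp\Phi_m$ contains $0$ and $1$, and it meets every residue class modulo every prime $p\mid m$.
\item[(ii)] Let $q\nmid m$ be a prime and let $0\le I<\varphi(m)$. There is a function $c_I:\Z/m\Z\to\Z$, not identically zero modulo $\rho$, such that $a_{mq}(j)=c_I(j)$ for $Iq\le j<(I+1)q$.
\end{itemize}
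\end{lemma}

\begin{proof}
(i) We have $a_m(0)=1$ and $a_m(1)=-\mu(m)$. Let $F$ be the sum of the terms of $\Phi_m$ with exponents in a given class modulo $p$, and let $\zeta$ be a primitive root of unity of order $m/p$. Since $\Phi_m(\xi\zeta)=0$ whenever $\xi^p=1\ne\xi$, we have
$$F(\zeta)=\frac{\Phi_m(\zeta)}{p}=\zeta^{p-1}\frac{\Phi_{m/p}'(\zeta^p)}{\Phi_{m/p}'(\zeta)}.$$
This number has norm $\pm1$, so $F\notin\rho\Z[z]$.

(ii) Put $F(z)=\sum_{i\le I}a_m(i)z^i$. In degrees below $(I+1)q$ the polynomial $\Phi_{mq}$ agrees with $F(z^q)\Psi_m(z)/(1-z^m)$. As $\deg\Psi_m<m$, the claimed formula holds with
$$\sum_{j=0}^{m-1}c_I(j)z^j\equiv F(z^q)\Psi_m(z)\pmod{1-z^m}.$$
If $c_I$ vanished modulo $\rho$, then $\Phi_m$ would divide $F(z^q)$ modulo $\rho$. For a primitive $m$th root of unity $\zeta$ this gives $F(\zeta^q)\in\rho\Z[\zeta]$, and by conjugation $F(\zeta)\in\rho\Z[\zeta]$. This is impossible, because $F(0)=1$ and $\deg F<\varphi(m)$.
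\end{proof}

For a power series $f=\sum_jf(j)z^j$ with integer coefficients and a positive integer $X$ we define the \emph{bias}
$$\beta_X(f)=\Big|\frac1X\sum_{0\le j<X}\e\big(f(j)/Q\big)\Big|.$$

\begin{lemma}\label{lem-diff}
For all $\varepsilon>0$ and $u_0\ge1$ there exist $S\ge1$ and $\varepsilon'>0$ with the following property. If $\beta_X(f)\ge\varepsilon$, $u\le u_0$, and $d_1,\ldots,d_u\le\varepsilon'X$ are positive integers, then
$$\beta_X\Big(f\prod_{i=1}^u(1-z^{s_id_i})\Big)\ge\varepsilon'$$
for some integers $1\le s_1,\ldots,s_u\le S$.
\end{lemma}

\begin{proof}
Averaging over the shifts $j\mapsto j-sd$ with $0\le s<S$ and applying the Cauchy--Schwarz inequality, we obtain van der Corput's inequality
$$\beta_X(f)^2\le\frac1S+\max_{1\le s\le S}\beta_X\big((1-z^{sd})f\big)+O(Sd/X).$$
It remains to apply it $u$ times.
\end{proof}

Fix $0<\eta<1/2$. We say that a pair $(M,P)$ is \emph{admissible} if $M$ is squarefree, $M\le P^{1/\eta}$, and all prime factors of $M$ are at most $P^{1-\eta}$. Selberg's sieve provides real weights $\lambda_d$, supported on $d\le P^{\eta/4}$, with $\lambda_1=1$ and $|\lambda_d|\le1$, such that
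\begin{equation}\label{eq-sieve}
\nu(y)=\Big(\sum_{d\mid y}\lambda_d\Big)^2\quad\text{satisfies}\quad\sum_{P<y\le2P}\nu(y)\ll_\eta\frac P{\log P}.
\end{equation}
Note that $\nu(p)=1$ for primes $p>P$.

\begin{lemma}\label{lem-kloost}
There is $c=c(\eta)\in(0,1/2)$ with the following property. Let $(M,P)$ be admissible, let $\ell\mid M$ be a prime, $\ell\nmid a$ and $m\mid M/\ell$. Then for every $y_0$
$$\sum_{\substack{P<y\le2P,\ (y,M)=1\\ y\equiv y_0\ (\mathrm{mod}\ m)}}\nu(y)\,\e\Big(\frac{a\overline y}{M}\Big)\ll_\eta P\ell^{-c}\log^3P.$$
\end{lemma}

\begin{proof}
We expand $\nu$ and substitute $y=dv$, where $d=\operatorname{lcm}(d_1,d_2)\le P^{\eta/2}$ is coprime to $M$. The sum of $1/d$ over all pairs $d_1,d_2$ is $O(\log^3P)$. So it suffices to show that the average over $v$, taken in an interval of length at least $P^{1-\eta/2}$, is $O(\ell^{-c})$. We may assume that $\ell$ is large in terms of $\eta$.

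By merging prime factors as long as possible, we write $M/\ell=M_1\cdots M_u$ with $M_i\le P^{1-\eta}$ and $u=O_\eta(1)$. By the Chinese remainder theorem the summand, together with the conditions of summation, takes the form
$$F(v)=\chi_1(v)\cdots\chi_u(v)\,\e(a'\overline v/\ell).$$
Here $\ell\nmid a'$, $|\chi_i|\le1$, the function $\chi_i$ has period $M_i$, and $F(v)=0$ if $\ell\mid v$.

Put $H=\lfloor\ell^{\eta/4}\rfloor$ and let $F_1$ be the same product without $\chi_1$. We average over the shifts by $hM_1$ with $0\le h<H$, which do not change $\chi_1$. The Cauchy--Schwarz inequality gives
$$|\E_vF(v)|^2\ll\frac1H+\max_{0<h<H}\big|\E_vF_1(v+hM_1)F_1(v)^*\big|,$$
where the star is complex conjugation. The boundary terms are $O(P^{-\eta/4})=O(1/H)$. After $u$ such steps all the $\chi_i$ disappear. We are left with the average of $\e(a'W(v)/\ell)$, with $O(1)$ classes modulo $\ell$ omitted, where
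$$W(v)=\sum_{J\subseteq\{1,\ldots,u\}}(-1)^{\#J}\Big(v+\sum_{i\in J}h_iM_i\Big)^{-1}\in\mathbb F_\ell(v).$$
Since $\ell\nmid h_iM_i$ and $u<\ell$, the product $\prod_i(1-T^{h_iM_i})$ is nonzero in $\mathbb F_\ell[T]/(T^\ell-1)=\mathbb F_\ell[T]/(T-1)^\ell$. Its coefficients are the residues of $W$, so $W$ has at least one and at most $2^u$ poles, all simple. By Weil's bound the sum over a complete period is $O(\sqrt\ell)$. Hence the last average is $O(\ell^{-1/2}+P^{-\eta/2})=O(1/H)$, and $\E_vF(v)\ll H^{-2^{-u}}$.
\end{proof}

From now on we put $C(\eta)=9/c(\eta)$.

\section{A criterion on equidistribution}

In this section $\eta$, an odd integer $K\ge3$ and a number $B\ge1$ are fixed, and $P\to\infty$. Let $(M,P)$ be admissible and let
$$M=mU,\qquad U=q\ell_1\cdots\ell_{K-2},$$
where $q$ and the $\ell_i$ are primes. Let $Z\ge\max\{m,\log P\}$, and assume that all prime factors of $U$ are at least
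$$Y=Z^{C(\eta)K}.$$
Let $L_1,\ldots,L_{K-2}$ be integers such that $\sigma_i=L_i/\ell_i$ lies between $B^{-1}Z^{-3}$ and $BZ^{-3}$.

\begin{theorem}\label{thm-criterion}
Let $g=\sum g_\gamma z^\gamma$ and $h=\sum h_\alpha z^\alpha$ be integer polynomials, each with at most $Z$ terms, such that:
\begin{itemize}
\item[(a)] $\deg g<M$ and $\deg h\le M/Z^3$;
\item[(b)] $\supp g$ meets every class modulo $m$, and $\supp h\ne\emptyset$;
\item[(c)] $\gamma-\gamma'+tm$ is coprime to $U$ for all exponents $\gamma,\gamma'$ of $g$ and all $0<|t|\le Z^{3K}$;
\item[(d)] for any distinct exponents $\alpha,\alpha'$ of $h$ there is an $i$ such that $\alpha-\alpha'\not\equiv tM/\ell_i\pmod{\ell_i}$ for all $|t|<L_i$.
\end{itemize}
For a prime $p$ put $X=\varphi(m)Up$ and
\begin{equation}\label{eq-b}
b_p(z)=\frac{\Phi_{mq}(z^{pU/q})\,g(z)\,h(z^p)}{(1-z^m)(1-z^M)}\prod_{i=1}^{K-2}[L_i](z^{pM/\ell_i}).
\end{equation}
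Then, uniformly in all the data,
$$\sum_{P<p\le2P}\beta_X(b_p)=o(P/\log P).$$
\end{theorem}

We begin by describing the coefficients $G(j)$ of $(1-z^m)(1-z^M)b_p$. Put $N=Up$ and $N'=N/q$. We split the range $0\le j<X$ into \emph{strips}
$$\{j:\ IN\le j<(I+1)N,\ j\equiv r\ (\mathrm{mod}\ m)\},\qquad0\le I<\varphi(m),\quad0\le r<m.$$
An element of a strip is \emph{interior} if $j\ge IN+N/Z$. All but a proportion $o(1)$ of the indices are interior.

For an integer $y\in(P,2P]$ coprime to $M$, not necessarily prime, we define a homomorphism
$$\iota(j)=\Big(\frac{j\overline M}{y},\ \frac{j\,\overline{yM/\ell_1}}{\ell_1},\ \ldots,\ \frac{j\,\overline{yM/\ell_{K-2}}}{\ell_{K-2}}\Big)\in(\mathbb R/\Z)^{K-1}.$$
We number the coordinates from $0$. The kernel of $\iota$ is $(yU/q)\Z$, and we denote its image by $\Gamma$. Note that $\iota(M)=(1/y,0,\ldots,0)$, and that $\iota(yM/\ell_i)$ has $1/\ell_i$ in the $i$th place and zeros elsewhere.

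Fix $I$ and $r$. With $c_I$ from Lemma \ref{lem-basic}, we give a pair of exponents $(\gamma,\alpha)$ the weight
$$g_\gamma h_\alpha\,c_I\big((r-\gamma-y\alpha)\,\overline{yU/q}\big),$$
where the inverse is taken modulo $m$. Let $\Lambda$ be the set of pairs whose weight is not divisible by $Q$. It depends on $y$ only through $y\bmod m$. By (b) and Lemma \ref{lem-basic}(ii), some weight is not divisible by $\rho$. Therefore $1\le\#\Lambda\le Z^2$.

Now let $y=p$. By (a), the degree of $g(z)h(z^p)\prod_i[L_i](z^{pM/\ell_i})$ is $O(N/Z^2)$. Suppose that $j$ lies in the strip, within $O(N/Z^2)$ of an interior index. Then the only coefficients of $\Phi_{mq}(z^{N'})$ which contribute to $G(j)$ are the $a_{mq}(v)$ with $Iq\le v<(I+1)q$. Hence $G(j)$ is the sum of the weights of those pairs $(\gamma,\alpha)$ for which
\begin{equation}\label{eq-G}
\iota(j-\gamma-p\alpha)\in\{0\}\times\prod_{i=1}^{K-2}[0,\sigma_i).
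\end{equation}

Next we choose the scales. Fix a large integer $R$, put $H=R^3$ and let $1\le s\le R^5$. Define
$$L=H^s\lfloor y/Z^3\rfloor,\qquad\sigma_0=H^s/Z^3,\qquad V=\sigma_0\sigma_1\cdots\sigma_{K-2},$$
$$T=\Big\lceil\frac1{R^2V\#\Lambda}\Big\rceil,\qquad\lambda=TV\#\Lambda.$$
Then $T\#\Lambda\le Z^{3K}$ for large $P$, and $\lambda=R^{-2}+o(1)$. For $\xi\in\Gamma$ and $1\le\kappa\le H$, let $\cN_\kappa(\xi)$ be the number of triples $(\gamma,\alpha,t)$ with $(\gamma,\alpha)\in\Lambda$, $0\le t<T$ and
$$\xi-\iota(\gamma+y\alpha+tm)\in[0,\kappa L/y)\times\prod_{i=1}^{K-2}[0,\sigma_i).$$
We call $\xi$ \emph{good} if the sequence
\begin{equation}\label{eq-sequence}
\cN_1\big(\xi-\iota(aLM)\big),\qquad a=0,1,\ldots,H-1,
\end{equation}
contains three consecutive terms equal to $0,1,0$.

\begin{lemma}\label{lem-good}
Let $\epsilon(y)$ be the proportion of the elements of $\Gamma$ which are not good. Uniformly in $I$, $r$ and $s$, we have
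$$\sum_{P<p\le2P}\epsilon(p)\le\big(O_\eta(1/R)+o(1)\big)\frac P{\log P}.$$
\end{lemma}

\begin{proof}
Let $\E$ denote the average over $\xi\in\Gamma$. Clearly $\E\cN_\kappa=\kappa\lambda+o(1)$. We claim that
\begin{equation}\label{eq-second}
\sum_{\substack{P<y\le2P\\(y,M)=1}}\nu(y)\Big(\E\,\cN_\kappa(\cN_\kappa-1)-(\kappa\lambda)^2\Big)\le o\Big(\frac P{\log P}\Big).
\end{equation}
In the proof of this claim the implied constants may depend on $R$. We restrict $y$ to one class modulo $m$, so that $\Lambda$, $T$ and $\lambda$ are fixed. Put
$$F(\xi)=(\kappa\sigma_0-\|\xi_0\|)_+\prod_{i=1}^{K-2}(\sigma_i-\|\xi_i\|)_+.$$
An ordered pair of distinct triples $(\gamma,\alpha,t)$, $(\gamma',\alpha',t')$ contributes
$$F\big(\iota(\Delta+y\Delta')\big)+O(1/P),\qquad\Delta=\gamma-\gamma'+(t-t')m,\quad\Delta'=\alpha-\alpha',$$
to $\E\,\cN_\kappa(\cN_\kappa-1)$. Here $\Delta\ll M$.

The Fourier coefficients of $F$ are nonnegative, their sum is at most $1$, and the constant one is $(\kappa V)^2$. The frequencies $\mathbf k=(k_0,\ldots,k_{K-2})$ with $\max|k_i|>\sqrt Y$ contribute $O(Y^{-1/2})$ in total. For the remaining ones we use the identity $\overline M/y+\overline y/M\equiv1/(My)\pmod1$. It gives
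\begin{equation}\label{eq-phase}
\mathbf k\cdot\iota(\Delta+y\Delta')\equiv\frac{\Delta(k^*-k_0)\overline y}M+\frac{\Delta'k^*}M+O(Y^{-1/2})\pmod1,
\end{equation}
where $k^*\equiv0\pmod{mq}$ and $k^*\equiv k_i\pmod{\ell_i}$ for $i\ge1$. If $\mathbf k\ne0$, then some prime factor of $U$ does not divide $k^*-k_0$. Indeed, we can take $q$ if $k_0\ne0$, and otherwise any $\ell_i$ with $k_i\ne0$. We consider three cases.

\emph{Case 1: $t\ne t'$.} By (c), $\Delta$ is coprime to $U$. So \eqref{eq-phase} and Lemma \ref{lem-kloost} apply to each of the remaining frequencies $\mathbf k\ne0$. In the sum over $y$ we may therefore replace $F$ by $(\kappa V)^2$, with an error $O(PY^{-c}\log^3P)$. The main terms of all such pairs add up to at most $(\kappa\lambda)^2$.

\emph{Case 2: $t=t'$ and $\gamma\ne\gamma'$.} Now $0<|\Delta|<M$. If $U\mid\Delta$, then the zeroth coordinate of $\iota(\Delta+y\Delta')$ is at distance at least $1/m-1/P>\kappa\sigma_0$ from $0$, and $F$ vanishes. If $U\nmid\Delta$, we use the bound
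$$F(\xi)\le\sigma_1\cdots\sigma_{K-2}(\kappa\sigma_0-\|\xi_0\|)_+.$$
Only the frequencies $(k_0,0,\ldots,0)$ occur on the right. We apply Lemma \ref{lem-kloost} with a prime factor of $U$ not dividing $\Delta$. This gives a main term $O(\sigma_0V)$ and the same error as before. The main terms add up to $O(T(\#\Lambda)^2\sigma_0V)=O(1/Z)$.

\emph{Case 3: $t=t'$, $\gamma=\gamma'$ and $\alpha\ne\alpha'$.} For $i\ge1$ the $i$th coordinate of $\iota(y\Delta')$ is $\Delta'\overline{M/\ell_i}/\ell_i$. So $F$ vanishes by (d).

There are at most $Z^{6K}$ pairs of triples and at most $Z$ classes modulo $m$. Since $Y^c=Z^{9K}$ and $Z\ge\log P$, the total error is $O(P/Z^5)$. Together with \eqref{eq-sieve} this proves \eqref{eq-second}.

If $\xi$ is not good, then the sequence \eqref{eq-sequence} vanishes, or one of its two end terms is nonzero, or three consecutive terms have sum at least $2$. Therefore
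$$\epsilon(y)\le\frac{\E(\cN_H-H\lambda)^2}{(H\lambda)^2}+2\,\E\cN_1+H\,\E\,\cN_3(\cN_3-1).$$
All three terms are nonnegative, and $H\lambda=R+o(1)$. We sum with the weights $\nu(y)$. By \eqref{eq-second} and \eqref{eq-sieve}, the result is
$$\ll_\eta\big(R^{-1}+R^{-2}+HR^{-4}+o(1)\big)P/\log P.$$
Since $\nu(p)=1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
Fix $p$, let $b(j)$ be the coefficients of $b_p$, and let $\E_j$ denote the average over $0\le j<X$. Shifting $j$ by $O(N/Z^2)$ changes the average of a bounded function by $o(1)$. Put
$$A_L(j)=\frac1L\sum_{0\le i<L}\e\Big(\frac{b(j-iM)}Q\Big),\qquad\delta_s(j)=\max_{0\le a<H}|A_L(j-aLM)-A_{HL}(j)|,$$
where $L=H^s\lfloor p/Z^3\rfloor$. Since $A_{HL}(j)$ is the mean of the numbers $A_L(j-aLM)$, we have
$$\E_j\delta_s(j)^2\le H\big(\E_j|A_L(j)|^2-\E_j|A_{HL}(j)|^2\big)+o(1).$$
The right side telescopes in $s$. By the Cauchy--Schwarz inequality,
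\begin{equation}\label{eq-energy}
\frac1{R^5}\sum_{s=1}^{R^5}\E_j\delta_s(j)\le\Big(\frac H{R^5}\Big)^{1/2}+o(1)=\frac1R+o(1).
\end{equation}

Fix $s$. Let $j$ be an interior index such that $\iota(j)$ is good for its strip, and let the pattern $0,1,0$ occur in the places $a-1,a,a+1$. Take the number $T$ belonging to this strip and put $D(v)=b(v)-b(v-Tm)$. Then
$$D(j-iM)-D(j-(i+1)M)=\sum_{0\le t<T}G(j-iM-tm).$$
We expand the right side into weights by means of \eqref{eq-G}. As $i$ runs through $(a-1)L\le i<(a+2)L$, exactly one weight not divisible by $Q$ appears, and it appears for some $i\in[aL,(a+1)L)$. So $D(j-iM)$ is congruent modulo $Q$ to a constant $d_-$ on the first third of this range, and to a different constant $d_+$ on the last third. With $j'=j-Tm$ this means that
$$\e(-d_\pm/Q)\,A_L\big(j-(a\pm1)LM\big)=A_L\big(j'-(a\pm1)LM\big).$$
Hence both numbers $\e(-d_\pm/Q)A_{HL}(j)$ lie within $\delta_s(j)+\delta_s(j')$ of $A_{HL}(j')$. As $|\e(-d_+/Q)-\e(-d_-/Q)|\ge4/Q$, we conclude that
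$$|A_{HL}(j)|\le\frac Q2\big(\delta_s(j)+\delta_s(j')\big).$$

The map $j\mapsto j'$ translates the interior of each strip into the same strip, so it is injective on the interior indices. Moreover, each strip consists of $q/m+O(1)$ complete residue systems modulo $N'$ and at most one incomplete one, and $q/m\to\infty$. So the proportion of $j$ in a strip for which $\iota(j)$ is not good is $\epsilon(p)+o(1)$. Let $\epsilon_s(p)$ be the mean of $\epsilon(p)$ over all strips. We obtain
$$\beta_X(b_p)\le\E_j|A_{HL}(j)|+o(1)\le\epsilon_s(p)+Q\,\E_j\delta_s(j)+o(1).$$
We average over $s$ and sum over $p$. By \eqref{eq-energy} and Lemma \ref{lem-good}, the result is at most $(O_\eta(Q/R)+o(1))P/\log P$. Since $R$ is arbitrary, the proof is complete.
\end{proof}

\section{Residue classes of the exponents}

Condition (b) of Theorem \ref{thm-criterion} involves all the small prime factors of $n$, whose number is unbounded. We study it in the following model of a random squarefree integer.

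Choose every prime $p$ independently with probability $1/(p+1)$. For $j\ge0$, the $j$th \emph{cell} is the set of primes with $e^{j-1}<\log p\le e^j$. Let $\omega_j$ be the number of chosen primes in the $j$th cell. Let $m_j$ be the product of the chosen primes in the cells $0,\ldots,j$, and put
$$W_j=\sum_{i\le j}\omega_ie^i\ge\log m_j.$$
The $\omega_j$ are independent. By Mertens' theorem $\E\omega_j\to1$, and the law of $\omega_j$ tends to the Poisson law with mean $1$. We also have $\E u^{\omega_j}\le\exp((u-1)\E\omega_j)$ for $u>0$. It follows that $\E\exp(W_j/e^j)\ll1$, and that $\E2^{\omega_j/2}\le e^{0.45}$ for large $j$. Markov's inequality gives
\begin{align}
\Prob(W_j>Re^j)&\ll e^{-R},\label{eq-past}\\
\Prob\big(2^{\omega_{j+1}+\ldots+\omega_{j+i}}>e^{0.95i+R}\big)&\le e^{-i/40-R/2}\quad\text{for large }j.\label{eq-future}
\end{align}

Suppose that the numbers $\omega_j$ are given. Then the chosen primes are distributed as independent \emph{random primes} from their cells, each with law proportional to $1/p$, conditioned on being distinct. We shall use this only for cells whose indices tend to infinity. There the condition of distinctness changes probabilities by $o(1)$, and we drop it. A random prime $\ell$ from the $j$th cell satisfies $\Prob(\ell=p)\ll1/p$. If $2\log m\le e^{j-1}$, then the Brun--Titchmarsh inequality gives
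\begin{equation}\label{eq-BT}
\Prob\big(\ell\equiv a\ (\mathrm{mod}\ m)\big)\le C_0/\varphi(m)
\end{equation}
for all $a$, with an absolute constant $C_0$.

\begin{lemma}\label{lem-cover}
There is an absolute constant $C_1$ with the following property. Let $m>1$ be squarefree and let $m'$ be the product of its prime factors below some bound. Let $R\ge1$ be such that, for every prime $p\mid m/m'$, the product of the prime factors of $m$ not exceeding $p$ is at most $p^R$. Assume that $A=\supp\Phi_m$ meets every class modulo $m'$.

Let $\cV$ be a set of at least $\omega(m/m')+2$ integers coprime to $m$. Let $t\ge C_1R$, and let $u_1,\ldots,u_t$ be independent random integers, coprime to $m$ and satisfying \eqref{eq-BT}. Then with probability at least $1-2^{-t}$ the sumset
$$\sum_{i=1}^t\sum_{v\in\cV}u_iv\cdot A$$
meets every class modulo $m$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-basic}(i) and the assumption, $A$ carries the following probability measures: the uniform one on $\{0,1\}$, one which is uniform on a complete residue system modulo $m'$, and for each prime $p\mid m/m'$ a measure $\mu_p$ which is uniform on a complete residue system modulo $p$. We assign them to distinct elements $v\in\cV$, and use any measure on $A$ for the remaining $v$. Dilate the measure assigned to $v$ by $u_iv$, and convolve over all $i$ and $v$. The result gives positive mass to every class modulo $m$, provided that the absolute values of its nontrivial Fourier coefficients on $\Z/m\Z$ have sum less than $1$.

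Let $p_0\ge2^8$ be a large absolute constant, and let $d_0$ be the product of the primes below $p_0$. Consider a character $\chi$ of order $d>1$. If $d\mid m'$, its coefficient is zero. The characters with $d\mid d_0$ contribute at most $d_0\cos^t(\pi/d_0)<1/2$ in total, if $C_1$ is large.

In the remaining case the largest prime factor $p$ of $d$ divides $m/m'$, and $p\ge p_0$. By Parseval's identity, the sum of $|\widehat\mu_p|^2$ over the characters of $\Z/d\Z$ is $d/p$. By \eqref{eq-BT} and the bound $d/\varphi(d)\ll\log p$,
$$\E\,|\widehat\mu_p(\chi^{u_iv})|\le C_0\Big(\frac d{p\,\varphi(d)}\Big)^{1/2}\le p^{-1/4}.$$
At most $p^R$ characters correspond to a given $p$. If $t\ge8(R+2)$, the expected contribution of all these characters is at most $\sum_{p\ge p_0}p^{R-t/4}\le2^{-t-1}$. Markov's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop-cover}
Let $\varepsilon>0$ and let $K_0$ be a sufficiently large multiple of $8$. For all large $J$, with probability at least $1-\varepsilon$, we have:
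\begin{itemize}
\item[(i)] $W_j\le(J-j+K_0)^{1/8}e^j$ for $0\le j\le J$;
\item[(ii)] $m_J\ne m_{J-K_0}$;
\item[(iii)] $\supp\Phi_{m_J}$ meets every class modulo $m_{J-2K_0}$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq-past}, the probability that (i) fails tends to $0$ as $K_0\to\infty$. Put $D_s=4^sK_0$ for $0\le s\le s_1$, where $s_1$ is the largest index with $4D_{s_1}\le J$. We first find a gap between the chosen primes at each depth $D=D_s$.

Let $G=\lfloor\frac12\log D\rfloor$, and take $\lfloor D/G\rfloor$ disjoint runs of $G$ consecutive cells with indices in $(J-2D,J-D]$. Each run is empty with probability at least $e^{-1.1G}\ge D^{-0.55}$. So an empty run exists with probability $1-O(1/D)$. Let the lowest one consist of the cells $i+1,\ldots,i+G$, and put $i_s=i$. This choice does not depend on the higher cells. By \eqref{eq-future} with $R=G/4$, with probability $1-O(D^{-1/16})$ we have
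$$2^{\omega_{i+1}+\ldots+\omega_j}\le e^{j-i-3G/4}\qquad\text{for all }j>i+G.$$
By (i) we have $W_i+1\ll e^{i+G/4}$. Hence, if $K_0$ is large,
\begin{equation}\label{eq-gap}
2^{\omega_{i+1}+\ldots+\omega_j}(W_i+1)\le\tfrac12e^{j-1}\qquad\text{for all }j>i+G.
\end{equation}
By Chebyshev's inequality, with probability $1-O(1/D)$ the cells with indices in $(J-D,J-D/2]$ contain at least $D/4$ chosen primes. For $s=0$ this gives (ii). The exceptional probabilities have sum $O(K_0^{-1/16})$. From now on we fix numbers $\omega_j$ with all the properties above.

Put $n_s=m_{i_s}$ for $0\le s\le s_1$, and also $n_{-1}=m_J$ and $n_{s_1+1}=1$. We show by descending induction on $s$ that, outside an event of small probability,
\begin{equation}\label{eq-induction}
\supp\Phi_{n_{s-1}}\text{ meets every class modulo }n_s.
\end{equation}
For $s=s_1+1$ this is trivial, and for $s=0$ it implies (iii). Let $s\le s_1$, and write $D=D_s$, $m=n_s$, $m'=n_{s+1}$ and $U=n_{s-1}/m$. We may assume that $m>1$. The number $U$ contains all the chosen primes from the cells in $(J-D,J-D/2]$, so $\omega(U)\ge D/4$.

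First we exclude nontrivial relations $\sum_{d\mid U}l_dd=0$ with $|l_d|<m$. List the prime factors $\ell_1,\ell_2,\ldots$ of $U$ in the order of their cells. If a relation exists, take the least $a$ for which there is one among the divisors of $\ell_1\cdots\ell_a$. It has the form $F_0+\ell_aF_1=0$, where $F_0$ and $F_1$ involve only the earlier primes, and $F_1\ne0$ by minimality. Let $\ell_a$ lie in the $j$th cell. Given the earlier primes, it is confined to at most $(2m)^{2^a}\le\exp(e^{j-1}/2)$ values, by \eqref{eq-gap}. This has probability $O(\exp(-e^{j-1}/2))$. Since $j\ge J/2$ and there are $O(J^2)$ primes, the total over all $a$ and $s$ is $o(1)$.

If there is no relation, then all products of terms on the right side of \eqref{eq-product}, taken with $N=U$, have different exponents. So the support of this side contains the sumset
\begin{equation}\label{eq-sumset}
\sum_{d\mid U,\ \mu(U/d)=1}d\cdot\supp\Phi_m.
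\end{equation}
The left side is $\Phi_{mU}$ times a polynomial in $z^m$. Hence $\supp\Phi_{mU}$ meets every class modulo $m$ which is met by \eqref{eq-sumset}.

Now we apply Lemma \ref{lem-cover}; its assumption on $A$ is the inductive hypothesis. The prime factors of $m/m'$ lie in cells with indices at least $J-16D$, also when $s=s_1$. By (i) we can take $R=e(17D)^{1/8}$, and $\omega(m/m')\ll D^{9/8}$. Let $u_1,\ldots,u_t$ be $t=D/8$ of the random primes forming $U$. They satisfy \eqref{eq-BT} because of \eqref{eq-gap}. We condition on all the other primes. Let $\cV$ consist of the divisors $v$ of $U/(u_1\cdots u_t)$ with $\mu(v)=-\mu(U)$. Then $\#\cV\ge2^{D/8-1}$, and the numbers $u_iv$ are distinct divisors occurring in \eqref{eq-sumset}. So, for large $K_0$, the set \eqref{eq-sumset} misses a class with probability at most $2^{-D/8}$. These probabilities have a small sum over $s$, which proves \eqref{eq-induction}.
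\end{proof}

\section{Typical cyclotomic polynomials}

We now bring $\Phi_n$ to the form \eqref{eq-b}. Fix $\eta$, an odd $K\ge3$ and a polynomial $w\in\Z[z]$ with $\supp w\ne\emptyset$, and let $x\to\infty$. Assume that:
\begin{itemize}
\item $m$ is squarefree, $\varphi(m)\ge\eta m$ and $\deg w\le\eta m/2$;
\item $m_0\mid m$, and $m/m_0$ has a bounded number of prime factors, all greater than $\log x$;
\item $U=q\ell_1\cdots\ell_{K-2}$ is a product of independent random primes from prescribed cells contained in $[Y,x^3]$, where $Y=Z^{C(\eta)K}$;
\item $\cD$ is a set of divisors $d$ of $U$ with $\mu(d)=-1$, each of which is the product of a prescribed subset of these random primes;
\item the number $Z$ satisfies
\begin{equation}\label{eq-Z}
Z\ge(m+1)^{\#\cD+1}(m_0+1)^{2^K\tau(m/m_0)}\log^3x.
\end{equation}
\end{itemize}

\begin{lemma}\label{lem-reduction}
Fix $\beta_0>0$. With probability $1-o(1)$ the number $M=mU$ has the following property. If
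\begin{equation}\label{eq-covering}
\sum_{d\in\cD}d\cdot\supp\Phi_m\quad\text{meets every class modulo }m,
\end{equation}
then for every $P\le x$ such that $(M,P)$ is admissible
$$\#\{P<p\le2P:\ \beta_{\varphi(Mp)}(w\Phi_{Mp})\ge\beta_0\}=o(P/\log P).$$
The estimates are uniform in $m$, $m_0$, $Z$, $P$ and the cells.
\end{lemma}

\begin{proof}
Put $N=Up$, $n=Mp$ and $X=\varphi(m)N$. Then $X\ge\eta n$ and $X\sim\varphi(n)$, so we may work with $\beta_X$. We apply Lemma \ref{lem-diff} to $w\Phi_n$ with the following steps:
\begin{itemize}
\item[(1)] $md$, for all $d\mid N$ with $d>1$, $\mu(N/d)=-1$ and $N/d$ composite;
\item[(2)] $m_0vd$, for all proper divisors $v$ of $m/m_0$ and all $d\mid N$ outside $\cD\cup\{N,N/q\}$;
\item[(3)] $\lfloor\ell_i/Z^3\rfloor\,n/\ell_i$, for $1\le i\le K-2$.
\end{itemize}
Their number is bounded, and each is at most $n/Z^3=o(X)$. So there are only $O(1)$ possible systems of multipliers $s$. It suffices to show, for each fixed system, that with probability $1-o(1)$ condition \eqref{eq-covering} makes Theorem \ref{thm-criterion} applicable to the resulting polynomial.

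For $d\mid N$ with $d\ne N,N/q$ we define a polynomial $f_d$. We start with $\Phi_m$ if $\mu(N/d)=1$, and with $\Psi_m$ otherwise. We multiply it by $[s](z^m)$ if $d$ occurs in (1), by all the binomials $1-z^{sm_0v}$ if $d$ occurs in (2), and by $w$ if $d=1$. Each step has its own multiplier $s$. Since $\Phi_m(z^N)/\Phi_m(z^{N/q})=\Phi_{mq}(z^{N/q})$, formula \eqref{eq-product} shows that the resulting polynomial is \eqref{eq-b}, with $L_i=s_i\lfloor\ell_i/Z^3\rfloor$ and
$$g(z)=\prod_{d\mid U}f_d(z^d),\qquad h(z)=\prod_{d\mid U,\ d\ne U,U/q}f_{pd}(z^d).$$
The polynomial $f_d$ depends on which of the primes $p,q,\ell_i$ divide $d$, but not on their values. In particular $g$ and $h$ do not depend on $p$.

Every $f_d$ is nonzero modulo $\rho$ and has degree $O(m)$. For $d\in\cD$ we have $f_d=\Phi_m$. If $d=1$ or $N/d$ is prime, then $d$ does not occur in (1), and
\begin{equation}\label{eq-degree}
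\deg f_d\le m-\varphi(m)+\deg w+O(m/\log x)\le(1-\eta/3)m.
\end{equation}
Therefore $\deg g\le(1-\eta/3)M+O(M/Y)$ and $\deg h\ll M/Y$. This gives (a).

Let us count the terms. We apply \eqref{eq-product} to the factorization $m=m_0\cdot(m/m_0)$. It expresses $\Phi_m$ as a product of $\tau(m/m_0)$ polynomials $\Phi_{m_0}(z^v)$ or $\Psi_{m_0}(z^v)$, divided by distinct binomials $1-z^{m_0v}$, where $v$ is a proper divisor of $m/m_0$. The polynomial $\Psi_m=(1-z^m)/\Phi_m$ has an expression of the same kind. The binomials from (2) clear these denominators. So for $d\notin\cD$ the polynomial $f_d$ has $O((m_0+1)^{\tau(m/m_0)})$ terms. By \eqref{eq-Z}, the product of the numbers of terms of all the $f_d$ is at most $Z$.

Thus $g$ and $h$ have at most $Z$ terms. For each of them, a difference of two exponents has the form $\sum_dl_dd$, where $(l_d)$ belongs to a set of at most $Z^2$ \emph{difference vectors}. This set does not depend on the random primes. We shall use two simple facts. A nonzero polynomial of degree at most one in each variable vanishes at our random primes with probability $O(1/Y)$. A nonzero integer of size $x^{O(1)}$ has $O(\log x)$ prime factors.

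\emph{Condition} (b). With probability $1-O(Z^2/Y)$ no nonzero difference vector of $g$ gives $\sum_dl_dd=0$. Then $\supp g=\sum_{d\mid U}d\cdot\supp f_d$, and this set contains a translate of the sumset in \eqref{eq-covering}. Clearly $h$ is nonzero modulo $\rho$.

\emph{Condition} (c). Let $\ell$ be one of the random primes. Modulo $\ell$, the number in (c) equals $\sum_{d\mid U/\ell}l_dd+tm$. This is a polynomial in the other primes, and its constant term $l_1+tm$ is nonzero by \eqref{eq-degree}. So it is divisible by $\ell$ with probability $O(Y^{-1}\log x)$. The sum over all choices is $O(Z^{3K+2}Y^{-1}\log x)=o(1)$.

\emph{Condition} (d). Take a nonzero difference vector of $h$, and a divisor $d$ with $l_d\ne0$. As $d\ne U,U/q$, some $\ell=\ell_i$ does not divide $d$. We have
$$\alpha-\alpha'-tM/\ell\equiv E_t\pmod\ell,\qquad\text{where }E_t=\sum_{d'\mid U/\ell}l_{d'}d'-tmU/\ell.$$
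Each $E_t$ is a nonzero polynomial in the other primes. For $t=0$ this holds because $l_d\ne0$, and for $t\ne0$ because $|l_{U/\ell}|<m$ by \eqref{eq-degree}. Since $E_0\ll mU/\ell$, the value of $E_t$ can be zero only for bounded $t$. So with probability $1-O(1/Y)$ all these values are nonzero. Fix the other primes in such a way. The inequality $|t|<L_i$ implies $\ell\gg|t|Z^3$. Hence the probability that $\ell\mid E_t$ for some $|t|<L_i$ is
$$\ll\log x\Big(\frac1Y+\sum_{1\le t\le x^3}\frac1{tZ^3}\Big)\ll\frac{\log^2x}{Z^3}.$$
The sum over all difference vectors is $O(Z^{-1}\log^2x)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Fourier inversion on $(\Z/Q\Z)^u$, it suffices to prove the following. For every $w\in\Z[z]$ which is nonzero modulo $Q$, and every $\beta_0>0$, there are only $o(x)$ squarefree $n\le x$ with $\beta_{\varphi(n)}(w\Phi_n)\ge\beta_0$. We call these $n$ \emph{biased}. After cancelling the common factor of $w$ and $Q$, we may assume that $\supp w\ne\emptyset$.

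Write $n=Mp$, where $p$ is the largest prime factor of $n$, and let $\eta$ be small. We discard those $n$ for which $p\le2x^\eta$, or $\varphi(n)<\eta n$, or $M$ has a prime factor greater than $p^{1-2\eta}$. Their upper density tends to $0$ with $\eta$. For the first two conditions this is classical. The third one excludes at most
$$x\sum_{x^\eta<p\le x}\frac1p\sum_{p^{1-2\eta}<\ell<p}\frac1\ell\ll x\eta\log(1/\eta)$$
further integers, where $\ell$ runs over primes. For the remaining $n$, the pair $(M,P)$ is admissible whenever $P<p\le2P$.

A given $M$ corresponds to $O(x/(\eta M\log x))$ remaining integers $n$. Put $J_0=\lceil\log\log x\rceil$. In the model of Section 4, every squarefree $M\le x$ satisfies $\Prob(m_{J_0}=M)\gg1/(M\log x)$. So a set of values of $M$ which has probability $O(\varepsilon)$ accounts for $O(\varepsilon x/\eta)$ integers $n$. On the other hand, if the estimate of Lemma \ref{lem-reduction} holds for $M$, then a dyadic summation gives $o(x/(M\log x))$ biased integers $Mp$. The sum of these bounds over $M$ is $o(x)$. It therefore remains to show, for every $\varepsilon>0$, that outside an event of probability $O(\varepsilon)$ the number $M=m_{J_0}$ either has $\varphi(M)<\eta M$, or satisfies the assumptions of Lemma \ref{lem-reduction} together with \eqref{eq-covering}.

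Take a large $K_0$ as in Proposition \ref{prop-cover}. First we look for a long gap among the largest prime factors. Let $D_1\ge4K_0$ be a large integer, and define
$$G_b=\big\lceil\log\big(3C(\eta)K_0^4D_b\big)\big\rceil,\qquad D_{b+1}=D_b+G_b+1.$$
We count the cells downwards from $J_0$. We say that $b$ is a \emph{success} if the top $D_b$ cells contain an even number of chosen primes and the next $G_b$ cells are empty. The earlier successes depend only on the top $D_b-1$ cells. Given these cells, $b$ is a success with probability at least $\frac13e^{-G_b}\gg1/D_b$, if $b$ is fixed and $x$ is large. We have $D_b\ll b\log(2b)$, so $\sum_b1/D_b$ diverges. Hence there is a constant $b_1$ such that a success $b\le b_1$ occurs with probability at least $1-\varepsilon$.

By Chernoff's bound, if $D_1$ is large, then with probability at least $1-\varepsilon$ the top $D$ cells contain between $D/2$ and $2D$ chosen primes for all $D_1\le D\le D_{b_1}$. Take the first success $b$ and put
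$$J=J_0-D_b-G_b,\quad m=m_J,\quad U=M/m,\quad K=\omega(U)+1,\quad Z=\exp(K_0^4e^J).$$
Then $J_0-J$ is bounded, $K$ is odd, and we may assume that $2K_0<K\le3D_b$. Every prime factor $\ell$ of $U$ satisfies
$$\log\ell>e^{J+G_b}\ge C(\eta)K\log Z=\log Y.$$
We condition on $b$ and on the numbers $\omega_j$ with $j>J$. This does not affect the cells up to $J$. So we may assume that $m$ has the properties listed in Proposition \ref{prop-cover}. By (ii) we have $m\to\infty$, and thus $\deg w\le\eta m/2$.

Let $m_0=m_{J-J'}$, where $J'$ is a large constant. By \eqref{eq-future}, we have $\tau(m/m_0)\le e^{0.95J'}$ with probability at least $1-\varepsilon$. Then by (i)
$$2^K\tau(m/m_0)\log(m_0+1)\le2^{K+1}(J'+K_0)^{1/8}e^{J-0.05J'}\le e^J,$$
provided that $J'$ is large in terms of $D_{b_1}$. The prime factors of $m/m_0$ exceed $\exp(e^{J-J'})>\log x$.

Finally, let $u_1,\ldots,u_{K_0}$ be some of the random primes forming $U$. Let $\cV$ consist of $K_0^2$ different products of an even number of the others, and let $\cD$ be the set of all $u_iv$ with $v\in\cV$. Since $\#\cD=K_0^3$, $\log m\le K_0^{1/8}e^J$ and $e^J\gg\log x$, inequality \eqref{eq-Z} holds. We apply Lemma \ref{lem-cover} with $m'=m_{J-2K_0}$, $t=K_0$ and $R=e(3K_0)^{1/8}$. Its assumptions follow from (i) and (iii). It shows that \eqref{eq-covering} holds with probability at least $1-2^{-K_0}\ge1-\varepsilon$.

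We let $x\to\infty$, then $\varepsilon\to0$, and then $\eta\to0$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-theta}]
By Theorem \ref{thm-main}, for every fixed $Q$ we have
$$(1-2/Q)\varphi(n)\le\theta_n\le\varphi(n)+1$$
for all but $o(x)$ squarefree $n\le x$. For general $n$ we have $\theta_n=\theta_{\rad(n)}$. All but $O(x/\sqrt T)$ integers $n\le x$ satisfy $n/\rad(n)\le T$, and each radical corresponds to at most $T$ of these. So the integers with an exceptional radical have density zero. It remains to let $Q$ tend to infinity sufficiently slowly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-order}]
We count biased integers as before, now with a constant polynomial $w$. Write $n=p_1\cdots p_k$ with $p_1<\ldots<p_k$, and put $M=n/p_k$ and $J_0=\lceil\log\log x\rceil$. By Landau's theorem there are $\gg xJ_0^{k-1}/\log x$ such $n\le x$. Since $x/M\ge x^{1/k}$, a given $M$ corresponds to $O(x/(M\log x))$ of them. So each choice of the cells $j_1\le\ldots\le j_{k-1}$ of $p_1,\ldots,p_{k-1}$ accounts for $O(x/\log x)$ integers. After discarding $o(J_0^{k-1})$ choices, we may assume that consecutive terms of the sequence $0,j_1,\ldots,j_{k-1},J_0$ differ by at least $\sqrt{J_0}$. It suffices to show that each remaining choice gives $o(x/\log x)$ biased integers.

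If $k$ is odd, we take $m=m_0=1$, $K=k$ and $\cD=\emptyset$. If $k$ is even, we fix $p_1$ and take $m=m_0=p_1$, $K=k-1$ and $\cD=\{p_2\}$. In both cases $K\ge3$ is odd and \eqref{eq-covering} holds. Put $U=M/m$, $\eta=1/4$ and $Z=(m+1)^{2^k+2}\log^3x$, so that \eqref{eq-Z} is satisfied. We have $\log Y\ll\log m+J_0$, so for large $x$ the cells of the prime factors of $U$ lie above $Y$.

Moreover $M=x^{o(1)}$. Hence $(M,P)$ is admissible for all $\sqrt x\le P\le x$, and the primes $p_k\le2\sqrt x$ are negligible. The weights $1/M$ are proportional to the law of independent random primes from the given cells, and their sum is $O(1)$. Lemma \ref{lem-reduction} now gives $o(x/\log x)$ biased integers, as required. The statement on $\theta_n$ follows by letting $Q$ tend to infinity slowly.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bachman} G. Bachman, \emph{Flat cyclotomic polynomials of order three}, Bull. London Math. Soc. 38 (2006), 53--60.

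\bibitem{Bzdega-Sparse} B. Bzd\c{e}ga, \emph{Sparse binary cyclotomic polynomials}, J. Number Theory 132 (2012), 410--413.

\bibitem{Bzdega-Jumps} B. Bzd\c{e}ga, \emph{Jumps of ternary cyclotomic coefficients}, Acta Arith. 163 (2014), 203--213; arXiv:1301.7174.

\bibitem{CCLMS} O.-M. Camburu, E.-A. Ciolan, F. Luca, P. Moree and I. E. Shparlinski, \emph{Cyclotomic coefficients: gaps and jumps}, J. Number Theory 163 (2016), 211--237.

\bibitem{Carlitz} L. Carlitz, \emph{The number of terms in the cyclotomic polynomial $F_{pq}(x)$}, Amer. Math. Monthly 73 (1966), 979--981.

\bibitem{CP} J.-P. Conze and A. Pi\c{e}kniewska, \emph{On multiple ergodicity of affine cocycles over irrational rotations}, arXiv:1209.3798.

\bibitem{Elder} S. Elder, \emph{Flat cyclotomic polynomials: a new approach}, arXiv:1207.5811.

\bibitem{Fouvry} \'E. Fouvry, \emph{On binary cyclotomic polynomials}, Algebra Number Theory 7 (2013), 1207--1223.

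\bibitem{GM} Y. Gallot and P. Moree, \emph{Neighboring ternary cyclotomic coefficients differ by at most one}, J. Ramanujan Math. Soc. 24 (2009), 235--248.

\bibitem{GMH} Y. Gallot, P. Moree and H. Hommersom, \emph{Value distribution of cyclotomic polynomial coefficients}, arXiv:0803.2483.

\bibitem{GR} S. W. Graham and C. J. Ringrose, \emph{Lower bounds for least quadratic nonresidues}, in: Analytic Number Theory (Allerton Park, 1989), Birkh\"auser, 1990, 269--309.

\bibitem{HB} D. R. Heath-Brown, \emph{The largest prime factor of $X^3+2$}, Proc. London Math. Soc. 82 (2001), 554--596.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., Providence, 2004.

\bibitem{Kaplan} N. Kaplan, \emph{Flat cyclotomic polynomials of order four and higher}, Integers 10 (2010), 357--363.

\bibitem{Maier1} H. Maier, \emph{The coefficients of cyclotomic polynomials}, in: Analytic Number Theory (Allerton Park, 1989), Birkh\"auser, 1990, 349--366.

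\bibitem{Maier2} H. Maier, \emph{The size of the coefficients of cyclotomic polynomials}, in: Analytic Number Theory, Vol. 2 (Allerton Park, 1995), Birkh\"auser, 1996, 633--639.

\bibitem{Sanna} C. Sanna, \emph{A survey on coefficients of cyclotomic polynomials}, Expo. Math. 40 (2022), 469--494.

\bibitem{SW} I. E. Shparlinski and L. P. Wijaya, \emph{On nonzero coefficients of binary cyclotomic polynomials}, arXiv:2307.07229.

\end{thebibliography}

\end{document}
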